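# The Complexity of Reconstructing Spheres from Flag Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flag vector of a cell decomposition of a sphere counts its chains of cells. Which vectors occur is a basic question of face enumeration, and the answer is known only up to dimension three. Nevo asked whether, in fixed dimension, the flag vectors of regular CW spheres, or of Gorenstein\* posets, can be recognised in polynomial time. He also singled out the Diophantine system that governs dimension three.

We answer both questions. Recognition is NP-hard in every fixed dimension from four on. In dimension three, it is NP-hard under zero-error randomised reductions and at least as hard as factoring. Below that, it is trivial. The same Diophantine core shows that recognising the face vectors of flag complexes is NP-complete in every fixed dimension from five on, and that hardness persists for Cohen–Macaulay flag complexes. Our reductions build on the encoding of quadratic equations by counts of stars, due to Böker, Härtel, Runde, Seppelt, and Standke.

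## 1 Introduction

The best-known theorems of face enumeration describe all vectors of face numbers that a class of complexes can have. The Kruskal–Katona theorem does so for simplicial complexes, and the $g$-theorem for simplicial polytopes. Their conditions can be tested in time polynomial in the number of bits of the vector, even though the complex may be exponentially larger.

When cells need not be simplices, the natural invariant is the *flag vector*. For a graded poset of rank $d+1$ and $S\subseteq[d]$, the entry $f_S$ is the number of chains whose set of ranks is $S$. Let $\mathcal W$ be the class of face posets of regular CW spheres, and let $\mathcal G\supseteq\mathcal W$ be its homological analogue, the class of Gorenstein\* posets. Rank $d+1$ corresponds to spheres of dimension $d-1$. For a class $\mathcal P$ of posets and a fixed $d$, we study the following problem.

> **ChainRec$_d(\mathcal P)$**
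> **Input.** Natural numbers $f_S$ for $S\subseteq[d]$, in binary.
> **Question.** Does some poset of rank $d+1$ in $\mathcal P$ have flag vector $f$?

The linear constraints on these vectors are completely understood. Bayer and Billera [3] found the equations, which allow the flag vector to be rewritten as the $cd$-index. By work of Stanley [19] and Karu [14], the inequalities say precisely that this index is non-negative. Murai and Yanagawa [17] added quadratic inequalities.

An exact description is known up to $d=4$. There, the $cd$-index has four free coefficients $\alpha_1,\alpha_2,\alpha_3,\alpha_{13}\in\mathbb N$. Murai and Nevo [16] showed that they come from a Gorenstein\* poset if and only if one of the following holds:

- $\alpha_2=0$ and $\alpha_{13}=\alpha_1\alpha_3$;
- $\alpha_2\ge2$ and $\alpha_{13}\le\alpha_1\alpha_3$;
- $\alpha_2=1$ and, for $(A,B,C)=(\alpha_1,\alpha_3,\alpha_1\alpha_3-\alpha_{13})$, there are $x,y\in\mathbb N^3$ with
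$$x_1+x_2+x_3=A,\qquad y_1+y_2+y_3=B,\qquad x_1y_1+x_2y_2+x_3y_3=C.\tag{1}$$

Nevo [18, Section 1.2] gave a doubly exponential algorithm for ChainRec$_d(\mathcal G)$ and asked whether polynomial time suffices, for $\mathcal G$ and for $\mathcal W$. He asked the same about (1) in [18, Problem 3.2], recalling the NP-complete quadratic equations of Manders and Adleman [15]. To our knowledge, no lower bound was known for any of these problems.

Our starting point comes from the theory of homomorphism counts. Böker, Härtel, Runde, Seppelt, and Standke [4] proved that it is NP-hard to decide whether some graph has prescribed homomorphism counts from a fixed finite set of patterns; see [12] for the case of varying patterns. They use small counts to fix the number of root vertices and to mark them. The number of stars is then a sum of products of unknown degrees, which expresses a Manders–Adleman equation.

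In our setting, neither patterns nor colours can be chosen. However, one relation between two face numbers forces the graph of a sphere to consist of three paths. These paths act as the roots, and a single facet marks one of them.

### The Edge of the Map

Our first result explains why the known descriptions stop where they do.

**Theorem 1.** *Let $\mathcal W\subseteq\mathcal P\subseteq\mathcal G$. For every fixed $d\ge5$, ChainRec$_d(\mathcal P)$ is NP-hard.*

Thus, unless $\mathsf P=\mathsf{NP}$, the $cd$-indices of spheres have no characterisation that can be checked as efficiently as the $g$-theorem. Even the existing characterisation for $d=4$ turns out to be hard to check. A *zero-error reduction* is a randomised many-one reduction that runs in expected polynomial time and always outputs an equivalent instance.

**Theorem 2.** *Let $\mathcal W\subseteq\mathcal P\subseteq\mathcal G$. Solvability of (1) and ChainRec$_4(\mathcal P)$ are NP-hard under zero-error reductions. A polynomial-time algorithm for either problem would factor integers in deterministic polynomial time.*

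The cases $d\le3$ are easy, cf. Section 4.1. Assuming $\mathsf{NP}\ne\mathsf{ZPP}$, the problem ChainRec$_d(\mathcal P)$ is therefore in $\mathsf P$ if and only if $d\le3$.

### Beyond Spheres

The system (1) also appears in a second classical setting. A *flag complex* is the complex of cliques of a graph $G$. Its *face vector* lists the numbers $c_k(G)$ of $k$-vertex cliques. Frohmader [9, 10] proved necessary conditions on these vectors, including a conjecture of Eckhoff and Kalai. The Cohen–Macaulay case is studied in [6, 7]. No numerical characterisation is known in either case; see the survey [20]. For a class $\mathcal C$ of flag complexes, consider the following problem.

> **FaceRec$_d(\mathcal C)$**
> **Input.** Natural numbers $c_1,\dots,c_{d+1}$, in binary.
> **Question.** Does some complex of dimension at most $d$ in $\mathcal C$ have face vector $c$?

**Theorem 3.** *Fix $d\ge5$. If $\mathcal C$ is the class of all flag complexes, then FaceRec$_d(\mathcal C)$ is NP-complete. The problem is NP-hard for every class of flag complexes that contains the balanced vertex-decomposable ones. This includes the pure, the shellable, and the Cohen–Macaulay flag complexes.*

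Hardness therefore arises already for inputs consisting of six integers. The main difficulty is that clique counts see no colours. We recover the colours from the structure of graphs that are almost extremal for Turán's theorem.

## 2 Preliminaries and Conventions

We let $0\in\mathbb N$ and $[d]=\{1,\dots,d\}$. Reductions are deterministic polynomial-time many-one reductions unless stated otherwise. A computed vector with an entry outside $\mathbb N$ stands for a no-instance. Braces are dropped in subscripts, as in $f_{13}$.

Posets are finite and graded, with least element $\hat0$ and greatest element $\hat1$. Fix a field. A poset is *Gorenstein\** if the order complex of every open interval $(p,q)$ has the reduced homology of a sphere of dimension $\operatorname{rk}q-\operatorname{rk}p-2$. Closed intervals of such a poset are again Gorenstein\*, and an interval of length two has exactly two inner elements.

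In a poset of rank $d+1$, the elements of ranks $1,2,3,d-1,d$ are called *vertices, edges, polygons, ridges* and *facets*. The vertices and edges of a Gorenstein\* poset form a loopless multigraph, its *graph*. The graph of an element $q$ consists of the vertices and edges that are at most $q$.

Call $S\subseteq[d-1]$ *sparse* if it contains no two consecutive integers.

**Theorem 4** (Bayer and Billera [3]). *For Eulerian posets of rank $d+1$, and in particular for Gorenstein\* posets, each $f_S$ is a linear combination of the entries indexed by sparse sets. The coefficients depend only on $d$ and $S$.*

To specify a flag vector, we list its sparse entries and possibly some others. We set $f_\emptyset=1$ and compute all unlisted entries by Theorem 4.

## 3 Three Rectangles

This section contains the arithmetic behind all our reductions. We think of (1) as asking for three rectangles with given total width, height and area.

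> **ThreeRect**
> **Input.** $A,B,C\in\mathbb N$, in binary.
> **Question.** Does (1) have a solution $x,y\in\mathbb N^3$?

In **MarkedThreeRect**, a fourth number $D\in\mathbb N$ is given, and the solution must also satisfy $x_3=D$. Both problems are clearly in NP.

### 3.1 NP-Hardness with a Marked Rectangle

The idea is that the first two rectangles contribute a product $uv$, while the marked one contributes a linear term. We make $u$ and $v$ so large that their sum is forced, which turns the product into a square.

**Lemma 5.** *MarkedThreeRect is NP-complete.*

*Proof.* By [15], it is NP-complete to decide, given $\alpha,\beta,\gamma$ with $\beta\ge1$, whether $\xi^2\equiv\alpha\pmod\beta$ for some integer $0\le\xi\le\gamma$. Let $h$ be the largest integer that is at most $\gamma^2$ and congruent to $\alpha$ modulo $\beta$. The question is then whether
$$\xi^2+\beta\eta=h\tag{2}$$
has a solution $\xi,\eta\in\mathbb N$. This is trivial for $h\le0$, so let $h\ge1$. Put $K=10\beta h^2$ and $U=K+h$, and output
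$$D=U-\beta,\qquad A=2U+D,\qquad B=2U,\qquad C=2U^2+2(K^2-h).$$

Every solution of the linear constraints has the form
$$x=(U+u,\;U-u,\;D),\qquad y=(U-\eta+v,\;U-\eta-v,\;2\eta),$$
where $u\in\mathbb Z$, $2\eta\in\mathbb N$ and $v-\eta\in\mathbb Z$. The remaining constraint reads
$$uv-\beta\eta=K^2-h.\tag{3}$$

A solution of (2) has $\xi,\eta\le h$. Hence $u=K+\xi$ and $v=K-\xi$ give non-negative vectors $x,y$, and they satisfy (3).

Conversely, let $x,y\in\mathbb N^3$ be a solution. By (3), $uv>0$. After swapping the first two rectangles if necessary, $u,v>0$. Non-negativity gives $u\le U$ and $v+\eta\le U$. Therefore $u,v\ge(K^2-h)/U\ge K-h$. It follows that $|u-K|,|v-K|\le h$ and $\eta\le2h$. Now (3) yields
$$K\,|u+v-2K|=|\beta\eta-h-(u-K)(v-K)|\le4\beta h^2<K/2.$$
Since $2(u+v)$ is an integer, $u+v=2K$. Thus $v$ and $\eta$ are integers, and (3) becomes (2) with $\xi=|u-K|$. ∎

### 3.2 Hardness without a Mark

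For the unmarked problem, we reduce from a question about divisors.

> **BoundedFactor**
> **Input.** Positive integers $N,U,V$, in binary.
> **Question.** Is $N=uv$ for some positive integers $u\le U$ and $v\le V$?

The next lemma is folklore; Arora and Barak [2, notes to Chapter 2] attribute the hardness of finding a divisor in an interval to Alon and Kilian. We give a proof to make the type of reduction explicit.

**Lemma 6.** *BoundedFactor is NP-hard under zero-error reductions. With an oracle for it, integers can be factored in deterministic polynomial time.*

*Proof.* For $N\ge2$, the instance $(N,\lfloor N/2\rfloor,V)$ is positive if and only if $N$ has a divisor in $[2,V]$. Binary search thus finds the least prime factor of $N$.

For hardness, let $g_1,\dots,g_{2k}$ be positive integers with sum $\Gamma$. It is NP-complete to decide whether $k$ of them have sum $\Gamma/2$ [11, SP12]. Let $Z$ be the maximum of $8\Gamma^2$ and a sufficiently large constant. For each $i$, choose a prime
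$$p_i\in[Z^8+g_iZ^7,\;Z^8+g_iZ^7+Z^6].$$
By Ingham [13], the interval $[T,T+H]$ contains $(1+o(1))H/\ln T$ primes when $T^{2/3}\le H\le T$. Sampling and primality testing [1] therefore find the $p_i$ in expected polynomial time.

We have $\ln p_i=8\ln Z+g_i/Z+\varepsilon_i$ with $|\varepsilon_i|\le g_i^2/Z^2$, so $\sum_i|\varepsilon_i|\le1/(8Z)$. Let $N=\prod_i p_i$. Every factorisation $N=uv$ has $u=\prod_{i\in I}p_i$ for some set $I$. If $|I|=k$ and $\sum_{i\in I}g_i=\Gamma/2$, then $|\ln(u/v)|\le1/(8Z)$. Otherwise, $|\ln(u/v)|\ge7/(8Z)$.

Put $U=V=\lfloor\sqrt{N(1+1/(2Z))}\rfloor$. Then $u,v\le U$ is equivalent to $|\ln(u/v)|\le\ln(1+1/(2Z))$. This threshold lies between $1/(4Z)$ and $1/(2Z)$, so it separates the two cases. ∎

We now force one rectangle to be huge and to have known sides. The other two then encode a factorisation.

**Lemma 7.** *BoundedFactor reduces to ThreeRect.*

*Proof.* We may assume $N\le UV$. Put $K=U+V$ and $Q=20K^2$, and output
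$$A=Q^2+Q,\qquad B=Q^2,\qquad C=(A-2U)(B-2V)+2UV+2N.$$
If $N=uv$ with $u\le U$ and $v\le V$, then $x=(A-2U,U+u,U-u)$ and $y=(B-2V,V+v,V-v)$ solve (1).

Conversely, take a solution in which $y_1$ is the largest height. Put $s=x_2+x_3$, $t=y_2+y_3$ and $R=x_2y_2+x_3y_3\le st$. Computing $E=AB-C$ in two ways gives
$$E=2KQ^2+2VQ-(6UV+2N)=(s+t)Q^2+tQ-(st+R).\tag{4}$$
In particular, $E\le2KA$. From $E=\sum_jx_j(B-y_j)\ge At$ we get $t\le2K$. From $E\ge sy_1=s(B-t)\ge sA/2$ we get $s\le4K$.

The numbers $st+R$, $6UV+2N$, $t$ and $2V$ therefore all lie in $[0,Q)$. Reading (4) modulo $Q$ gives $st+R=6UV+2N$. Reading it modulo $Q^2$ then gives $t=2V$, and hence $s=2U$ and $R=2UV+2N$.

Write $(x_2,x_3)=(U+u,U-u)$ and $(y_2,y_3)=(V+v,V-v)$ with integers $|u|\le U$ and $|v|\le V$. Then $R=2UV+2uv$, so $|u||v|=N$. ∎

## 4 Hardness for Spheres

We first build spheres from solutions of (1), and then extract solutions from arbitrary Gorenstein\* posets. For $d=4$, this correspondence is part of the theorem of Murai and Nevo [16]. We derive it in a form that applies in higher rank.

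### 4.1 Building Spheres

We use two standard operations on regular CW spheres.

- *Suspension* attaches two new cells, each bounded by the whole sphere. The dimension increases by one.
- *Doubling* a ridge $\rho$ pushes a second copy of $\rho$ into an adjacent facet $F$, keeping its boundary fixed. A new facet appears between the two copies.

To see that doubling yields a regular CW sphere, identify $F$ with the unit ball. Push each boundary point inwards by a continuous amount that is less than one and is positive exactly on the open cell $\rho$. This splits $F$ into two closed balls.

These operations settle the small cases. For $d=3$, Theorem 4 and the Euler relation $f_1-f_2+f_3=2$ show that $f_1,f_3\ge2$ determine the flag vector. Every such pair occurs: suspend a cycle of length $f_1$ and double an edge $f_3-2$ times. The cases $d\le2$ are immediate.

A *theta graph* consists of two vertices joined by three internally disjoint paths. We write $x_j$ for the number of inner vertices of the $j$-th path, and $Z_j$ for the cycle formed by the other two paths. A cell has *type $j$* if its graph is $Z_j$. Such a cell contains all but $x_j$ of the vertices.

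For $x,y\in\mathbb N^3$, define a regular CW $3$-sphere $\Sigma(x,y)$ as follows. Draw the theta graph with parameters $x$ on the $2$-sphere, which gives one polygon of each type. Suspend this sphere. Then, for each $j$, double a polygon of type $j$ exactly $y_j$ times.

The result has $y_j+1$ polygons and $y_j$ three-dimensional cells of type $j$. It has two further three-dimensional cells, each containing the whole graph.

### 4.2 Forcing a Theta Graph

**Lemma 8.** *The graph of a Gorenstein\* poset of rank $d+1\ge3$ is connected, has minimum degree at least two, and has no cut vertex. For $d=2$, it is a cycle.*

*Proof.* We use induction on $d$. Every element other than $\hat0$ and $\hat1$ has a non-empty connected graph. This is trivial in ranks one and two, and holds by induction otherwise. Comparable elements have nested graphs, and the order complex is connected. Hence the whole graph is connected.

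Every vertex lies below an element of rank three, and so in at least two edges. For $d=2$ it lies in exactly two, and the graph is a cycle.

Let $d\ge3$, and let $v$ be a vertex. The graph of $[v,\hat1]$ is connected. Its vertices are the edges at $v$, and its edges are the polygons through $v$. If two edges at $v$ lie in a common polygon, then the cycle of that polygon connects their other ends while avoiding $v$. Thus all neighbours of $v$ remain connected when $v$ is deleted. ∎

**Lemma 9.** *Let $P$ be a Gorenstein\* poset of rank at least five with $f_2=f_1+1$. Then its graph is a theta graph. The number $m_j$ of polygons of type $j$ is positive for each $j$, and*
$$\sum_jx_j=f_1-2,\qquad\sum_jm_j=f_3,\qquad\sum_jm_jx_j=f_1f_3-f_{13}.$$

*Proof.* Consider a connected loopless multigraph of minimum degree at least two that has one more edge than vertices. It is a theta graph, or two cycles sharing a vertex, or two disjoint cycles joined by a path. The last two have cut vertices, which Lemma 8 excludes.

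The graph of a polygon is a cycle, so every polygon has a type. Counting incidences gives $f_{13}=\sum_jm_j(f_1-x_j)$, and the three equations follow.

Let $v$ be a vertex of degree three. The graph of $[v,\hat1]$ has three vertices, is connected and has no cut vertex. Its vertices are therefore pairwise adjacent. So any two edges at $v$ lie in a common polygon, and all three types occur. ∎

### 4.3 Spheres of Dimension Three

*Proof of Theorem 2.* By Lemmas 6 and 7, it suffices to reduce ThreeRect to ChainRec$_4(\mathcal P)$. Given $A,B,C$, put $n=A+2$ and prescribe
$$f_1=n,\qquad f_2=n+1,\qquad f_3=B+3,\qquad f_{13}=n(B+3)-A-C.$$
These are all the sparse entries. If $x,y$ solve (1), then $\Sigma(x,y)$ has this flag vector. Conversely, for any Gorenstein\* poset with this flag vector, Lemma 9 gives a solution of (1) with $y_j=m_j-1$. ∎

### 4.4 NP-Hardness from Dimension Four On

One more dimension provides the mark. We ask for three facets, exactly one of which misses a path.

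*Proof of Theorem 1.* First let $d=5$. We reduce from MarkedThreeRect. Given $A,B,C,D$, put $n=A+2$ and prescribe the following entries, which include all the sparse ones:

- **(a)** $f_1=n$ and $f_2=n+1$;
- **(b)** $f_3=B+4$ and $f_{13}=n(B+4)-A-C-D$;
- **(c)** $f_4=B+4$, $f_{14}=n(B+4)-C-2D$ and $f_{24}=f_{14}+2$;
- **(d)** $f_5=3$, $f_{15}=3n-D$ and $f_{25}=f_{15}+2$.

Suppose that $x,y$ solve (1) with $x_3=D$. Suspend $\Sigma(x,(y_1,y_2,y_3+1))$ and then double a three-dimensional cell of type $3$. We obtain a regular CW $4$-sphere with the following numbers of cells.

| Rank | Type 1 | Type 2 | Type 3 | Containing the whole graph |
|---|---|---|---|---|
| 3 | $y_1+1$ | $y_2+1$ | $y_3+2$ | 0 |
| 4 | $y_1$ | $y_2$ | $y_3+2$ | 2 |
| 5 | 0 | 0 | 1 | 2 |

A cell of type $j$ has $n-x_j$ vertices and equally many edges. A cell in the last column has $n$ vertices and $n+1$ edges. This gives (a)–(d), and Theorem 4 takes care of the other entries.

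Conversely, let $P$ be a Gorenstein\* poset of rank six satisfying (a)–(d). By (a) and Lemma 9, its graph is a theta graph with $\sum_jx_j=A$. By Lemma 8, the graph of a facet has minimum degree at least two. It is therefore one of the cycles $Z_j$ or the whole graph.

The difference $f_{25}-f_{15}$ counts the facets of the second kind. By (d), exactly one facet has a cycle as its graph. Number the paths so that this cycle is $Z_3$. Then $f_{15}=3n-x_3$, so $x_3=D$.

This facet contains at least two polygons, because it contains an interval from an edge to an element of rank four. These polygons have type $3$, so $m_3\ge2$. Hence $y=(m_1-1,m_2-1,m_3-2)$ lies in $\mathbb N^3$. By (b) and Lemma 9,
$$\sum_jy_j=B,\qquad\sum_jx_jy_j=(A+C+D)-A-x_3=C.$$

We have shown that yes-instances give vectors realised in $\mathcal W$, while no-instances give vectors not realised in $\mathcal G$. It remains to carry this property from $d$ to $d+1$.

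Replace $f$ by the vector $f'$ with $f'_S=f_S$ and $f'_{S\cup\{d+1\}}=2f_S$ for $S\subseteq[d]$. If a sphere realises $f$, then its suspension realises $f'$. If a Gorenstein\* poset realises $f'$, then it has exactly two facets, and every ridge lies below both. The interval below either facet is then a Gorenstein\* poset realising $f$. ∎

## 5 Flag Complexes

We turn to Theorem 3. Throughout this section, $d$ is fixed.

### 5.1 Short Certificates

A graph with the prescribed clique counts may have exponentially many vertices. We compress it by combining Zykov symmetrisation with the pigeonhole argument of Eisenbrand and Shmonin [8].

**Lemma 10.** *For the class $\mathcal C$ of all flag complexes, FaceRec$_d(\mathcal C)$ is in NP.*

*Proof.* Let $F$ be a $K_{d+2}$-free graph with positive integer vertex weights $\mu$. Replacing each vertex $v$ by $\mu(v)$ pairwise non-adjacent copies gives a $K_{d+2}$-free graph. It has $\sum_K\prod_{v\in K}\mu(v)$ cliques of size $k$, where $K$ ranges over the $k$-cliques of $F$. For a yes-instance $c$, choose such a representation with $|V(F)|$ minimal.

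Let $I$ be an independent set of $F$. A clique meets $I$ at most once, so $c=c'+\sum_{v\in I}\mu(v)g_v$. Here $c',g_v\in\mathbb N^{d+1}$ do not depend on the weights on $I$, and each $g_v$ has first entry $1$.

All subset sums of the $g_v$ lie between $0$ and $c$. If $2^{|I|}>\prod_k(c_k+1)$, then two of them coincide. Removing the common terms gives disjoint sets $I_1,I_2$ with equal sums. Both are non-empty, as the first entries show. Decrease the weights on $I_1$ by their minimum, and increase those on $I_2$ by the same amount. This preserves $c$ and eliminates a vertex, a contradiction.

So $F$ has independence number at most $\ell=\lfloor\sum_k\log_2(c_k+1)\rfloor$. Ramsey's theorem gives $|V(F)|<\binom{\ell+d+1}{d+1}$. Hence $(F,\mu)$ has polynomial size and can be checked in polynomial time. ∎

### 5.2 NP-Hardness via Coloured Stars

The stars will be formed by non-edges. An *$I$-coloured graph* is a graph $M$ with a proper vertex colouring by colours from $I$. For $S\subseteq I$, let
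$$w_S(M)=\sum_E(-1)^{|E|}.$$
The sum ranges over the edge sets $E$ whose endpoints consist of exactly one vertex of each colour in $S$ and no other vertices. In particular, $-w_{ij}(M)$ is the number of edges between colours $i$ and $j$.

A *profile* on $I$ is an integer vector $(w_S)_{S\subseteq I}$ with $w_\emptyset=1$ and $w_i=0$ for all $i$. Thus $w(M)$ is a profile. The following proposition packs a profile into $d+1$ uncoloured clique counts. It is proved in Appendix A.

**Proposition 11.** *Fix $d\ge3$. Given a profile $w$ on $[d]$ with $\sum_{|S|=2}w_S<0$, one can compute in polynomial time a vector $c\in\mathbb Z^{d+1}$ with the following properties.*

1. *If $w$ is the profile of a $[d]$-coloured graph, then $c$ is the face vector of a balanced vertex-decomposable flag complex of dimension $d$.*
2. *If $c$ is the face vector of a flag complex of dimension at most $d$, then some $[d]$-coloured graph $M$ has $w_S(M)=w_S$ for all $S\ne[d]$.*

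*Proof of Theorem 3.* By Lemmas 5 and 10, it suffices to reduce from MarkedThreeRect. Name five of the colours $R,P,X,Y,T$. Given $A,B,C,D$, define a profile by
$$\begin{aligned}
&w_{RP}=-3,\quad w_{RX}=-A,\quad w_{RY}=w_{TY}=-B,\quad w_{RT}=-1,\\
&w_{RPX}=A,\quad w_{RPY}=B,\quad w_{RXY}=C,\quad w_{RPXY}=-C,\\
&w_{RTP}=1,\quad w_{RTX}=D,\quad w_{RTPX}=-D,\\
&w_{RTY}=2B,\quad w_{RTYP}=B,\quad w_{RTYPX}=-w_{RTYX}=C-B(A-D),
\end{aligned}$$
and $w_S=0$ for all other non-empty $S$. Output the vector given by Proposition 11.

Suppose that $x,y$ solve (1) with $x_3=D$. Take three disjoint stars with roots of colour $R$. The $j$-th star has one leaf of colour $P$, $x_j$ leaves of colour $X$ and $y_j$ leaves of colour $Y$. Add a vertex $t$ of colour $T$, adjacent to the third root and to all vertices of colour $Y$. The edges to $Y$ prevent the profile from revealing $y_3$.

The first three rows and the zero entries follow by counting stars. For the last row, fix the $j$-th root and a vertex $q$ of colour $Y$.

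- Let $S=\{R,T,Y\}$. For $j\ne3$, the pair contributes $1$ if $q$ belongs to the $j$-th star, and $0$ otherwise. For $j=3$, it contributes $2$ and $1$, respectively. The total is $2B$.
- Let $S=\{R,T,Y\}\cup S'$ with $\emptyset\ne S'\subseteq\{P,X\}$. The edges to the leaves with colours in $S'$ cover the root. They can be chosen in $\lambda_j$ ways, where $\lambda_j=x_j$ if $X\in S'$ and $\lambda_j=1$ otherwise. It remains to cover $t$ and $q$. For $j\ne3$, the signed count is $0$ if $q$ belongs to the $j$-th star, and $-1$ otherwise. For $j=3$, it is $1$ and $0$, respectively. The total is $(-1)^{|S'|}\big(\sum_j\lambda_jy_j-B(\lambda_1+\lambda_2)\big)$.

These values agree with the last row, so part 1 of Proposition 11 applies.

Conversely, suppose that the output is the face vector of a flag complex. Since $d\ge5$, part 2 gives a coloured graph $M$ with the prescribed $w_S$ for all $|S|\le4$. It has exactly three $RP$-edges. Let $x_j$ and $y_j$ be the numbers of neighbours of colours $X$ and $Y$ of the $R$-end of the $j$-th such edge. These ends need not be distinct.

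There are no edges among the colours $P,X,Y$. Hence the entries $w_{RPX}$, $w_{RPY}$ and $w_{RPXY}$ say exactly that $x,y$ solve (1). There is a unique $RT$-edge, and there are no $TP$- or $TX$-edges. Since $w_{RTP}=1$, the $R$-end of this edge lies on an $RP$-edge, say the third. Finally, $x_3=w_{RTX}=D$. ∎

## 6 Conclusion

Flag vectors of spheres become hard to recognise in the first dimension in which a non-linear condition appears. A graph made of three paths already causes this hardness. Our spheres have many cells with the same boundary, so the reductions say nothing about polytopes. We close with some questions.

- Is ThreeRect NP-hard under deterministic reductions? By Lemma 7, it would suffice to derandomise Lemma 6.
- Is ChainRec$_d(\mathcal G)$ in NP for every fixed $d$? For $d=4$, this follows from [16].
- Does Theorem 1 extend to all Eulerian posets? Lemma 8 fails for them.
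- What is the least dimension in which recognising face vectors of flag complexes is NP-complete? Mantel's theorem makes dimension one easy.

## A Removing the Colours

We prove Proposition 11. For a profile $w$ on $I$, put
$$P_w\big((z_i)_{i\in I}\big)=\sum_{S\subseteq I}w_S\prod_{i\notin S}z_i,$$
and write $P_M$ for $P_{w(M)}$. For a scalar $z$ and a vector $a$, the vector $z+a$ has entries $z+a_i$. The norm $\|\cdot\|$ of a profile or polynomial is the sum of the absolute values of its coefficients. We write $e_k$ for the elementary symmetric polynomials and set $c_0=1$.

### A.1 Counting Cliques by Non-Edges

Let $G$ be an $I$-coloured graph with colour classes $V_i$. Its *defect graph* $M$ consists of the non-adjacent pairs of vertices of different colours. Then
$$\sum_kc_k(G)\,t^{|I|-k}=P_M\big((t+|V_i|)_{i\in I}\big).\tag{5}$$
Indeed, for a set $K$ of vertices with distinct colours, the sum $\sum_{E\subseteq E(M[K])}(-1)^{|E|}$ is $1$ if $K$ is a clique of $G$, and $0$ otherwise. Multiplying by $t^{|I|-|K|}$, summing over $K$ and exchanging the sums gives (5).

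The edge sets defining $w(M)$ have at most $|I|^2$ edges. If $M$ has at most $\sigma$ edges, it follows that
$$\|w(M)\|\le(\sigma+1)^{|I|^2}.\tag{6}$$

### A.2 The Construction

Let $r=d+1$ and $s=-\sum_{|S|=2}w_S\ge1$. Define
$$L=\max\{\|w\|,(1000s)^{2r^2}\},\qquad Q=20L,\qquad b_i=Q^{2^i}\quad(i\in[d]),$$
$$\Lambda=L\prod_i(1+b_i),\qquad\delta=(4\Lambda)^{2d+4},\qquad n=(d+2)\delta.$$
Since $d$ is fixed, these numbers have polynomially many bits. Put
$$\Phi(z)=z\,P_w(z,\dots,z),\qquad\Psi(u)=P_w(u+b).$$
Then $\|\Phi\|\le L$ and $\|\Psi\|\le\Lambda$. We define $c$ by
$$\sum_{k=0}^rc_k(z-n)^{r-k}=\Phi(z)+\Psi(z-\delta).\tag{7}$$

*Proof of Proposition 11, part 1.* Let $w=w(M)$, where $M$ has no isolated vertices. Then $M$ has at most $2s$ vertices. Take the complete $r$-partite graph with classes $V_0,\dots,V_d$ of size $n$. Place $M$ in $V_1,\dots,V_d$ according to its colours, and delete its edges. Call the result $H$.

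Obtain $G$ by adding a vertex $v$ with exactly $n-\delta+b_i$ neighbours in $V_i$ for each $i\in[d]$, and none in $V_0$. Choose these neighbours to include all vertices of $M$. We have $c_k(G)=c_k(H)+c_{k-1}(G[N(v)])$. Applying (5) to both terms gives (7).

Add $v$ to $V_0$. Each class contains a vertex adjacent to all vertices of the other classes. This means that the complement of $G$ is fully clique-whiskered in the sense of Cook and Nagel. By [7, Lemma 3.2 and Theorem 3.3], the clique complex of such a graph $G$ is pure of dimension $r-1$ and vertex-decomposable. The $r$ classes show that it is balanced. ∎

### A.3 Recovering the Profile

*Proof of Proposition 11, part 2.* Let $G$ be any $K_{r+1}$-free graph whose clique counts satisfy (7). Write
$$\Psi(u)=u^d+\beta_1u^{d-1}+\beta_2u^{d-2}+\cdots,$$
$$\Phi(z)+\Psi(z-\delta)=z^r+z^{r-1}-mz^{r-2}+\tau z^{r-3}+\cdots.$$
Then $m=s+d\delta-\beta_1$, so $\delta\le m\le(d+1)\delta\le n-2$. Put $\kappa=(d-1)/(2d)\ge1/3$. Expanding gives
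$$\tau=\kappa(m-s)^2-\kappa\beta_1^2+\beta_2+\sum_{|S|=3}w_S\ \ge\ \kappa(m-s)^2-3\Lambda^2\ \ge\ \kappa m(m-3s).\tag{8}$$

By (7), $G$ has $rn+1$ vertices and $t_r(rn+1)-m$ edges, where $t_r(N)$ is the number of edges of the $r$-partite Turán graph on $N$ vertices. Brouwer [5] proved that a $K_{r+1}$-free graph with $N\ge2r+1$ vertices and at least $t_r(N)-\lfloor N/r\rfloor+2$ edges is $r$-partite. Hence $G$ is $r$-partite.

Let its classes $V_0,\dots,V_d$ have sizes $n+a'_i$, so that $\sum_ia'_i=1$. Let $\nu$ be the Euclidean norm of $a'$, and let $M'$ be the defect graph. By (5), the polynomial (7) equals $P_{M'}(z+a')$. Its coefficient of $z^{r-2}$ gives
$$m=|E(M')|+(\nu^2-1)/2.\tag{9}$$
Let $v$ have maximum degree $\Delta$ in $M'$, and put $\sigma=m-\Delta$. By (9), $M'-v$ has at most $\sigma$ edges, and $\nu^2\le2\sigma+1$. We first show that almost all edges of $M'$ meet $v$.

**Claim 12.** $\sigma\le700s$.

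*Proof.* We bound the contributions to the coefficient $\tau$ of $z^{r-3}$ in $P_{M'}(z+a')$.

- The empty set contributes $e_3(a')=(1-3\nu^2+2\sum_i(a_i')^3)/6\le\nu^3/3\le\nu m$.
- An edge with colours $i,j$ contributes $a'_i+a'_j-1\le2\nu$. The total is at most $2\nu m$.
- The sets of size three contribute the number of two-edge paths with three distinct colours, minus the number of triangles. The neighbours of a vertex $q$ lie in $d$ classes, so at most $\kappa\deg(q)^2$ such paths have centre $q$.

Together with (8), this yields
$$\sum_q\deg_{M'}(q)^2\ge m(m-3s-9\nu).\tag{10}$$
The left side is at most $2m\Delta$. Since $m\ge\delta$ and $\nu^2\le2m+1$, we have $3s+9\nu\le m/2$. Hence $\Delta\ge m/4$.

In $M'-v$, the degrees of the two ends of an edge sum to at most $\sigma+1$. Its squared degrees therefore sum to at most $\sigma(\sigma+1)$. Restoring $v$ adds at most $\Delta^2+\Delta+4\sigma$. So the left side of (10) is at most
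$$\Delta^2+\sigma^2+5m=m^2-2\Delta\sigma+5m.$$
It follows that $\sigma\le6s+18\nu+10$. Finally, $18\nu\le\nu^2/4+324\le\sigma/2+325$, and so $\sigma\le12s+670\le700s$. ◁

Number the classes so that $v\in V_0$. Let the classes of $G-v$ have sizes $n+a_i$. Then $\sum_ia_i=0$ and $|a_i|\le\nu+1\le40s$. Define $b'\in\mathbb Z^d$ by $|N_G(v)\cap V_i|=n-\delta+b'_i$. Let $M$ be the $[d]$-coloured graph $M'[N_G(v)]$, and put
$$\Phi'(z)=P_{M'-v}(z+a),\qquad\Psi'(u)=P_M(u+b').$$
Claim 12 and (6) give $\|\Phi'\|\le L$ and $\|w(M)\|\le L$.

Counting cliques with and without $v$ shows that (7) equals $\Phi'(z)+\Psi'(z-\delta)$. With $\Omega=\Phi-\Phi'$, we obtain
$$\Psi'(u)=\Psi(u)+\Omega(u+\delta).\tag{11}$$
The integer polynomial $\Omega$ has degree at most $d-1$ and norm at most $2L$.

**Claim 13.** *$\Omega$ is constant.*

*Proof.* Suppose that $\Omega$ has degree $j\ge1$. By (11),
$$|\Psi'(0)|\ge\delta^j-2L\delta^{j-1}-\Lambda\ge\delta^j/4.$$

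Let $\beta'_1,\beta'_2$ be the coefficients of $u^{d-1},u^{d-2}$ in $\Psi'$. We have $\beta'_1=e_1(b')$ and $\beta'_2=e_2(b')-|E(M)|$. Therefore
$$\sum_i(b_i')^2\le(\beta_1')^2-2\beta'_2.$$
Equation (11) gives $|\beta'_1|\le3\Lambda$. Note also that $L(4\Lambda)^d<\sqrt\delta/4$.

If $j\le d-2$, then (11) gives $|\beta'_2|\le3\Lambda$. Hence $|b'_i|\le4\Lambda$ for all $i$, and $|\Psi'(0)|\le L(4\Lambda)^d<\delta/4$.

If $j=d-1$, then (11) gives $|\beta'_2|\le3\Lambda+2dL\delta$. Hence $|b'_i|\le4\Lambda\sqrt\delta$ for all $i$. As $d\ge3$, we get $|\Psi'(0)|<\delta^{(d+1)/2}/4\le\delta^{d-1}/4$.

Both cases contradict the lower bound. ◁

Let $w'$ be obtained from $w(M)$ by subtracting the constant $\Omega$ from the entry indexed by $[d]$. Then $\|w'\|\le3L$, and (11) becomes
$$P_{w'}(u+b')=P_w(u+b).\tag{12}$$

**Claim 14.** *After a permutation of the colours of $M$, we have $b'=b$.*

*Proof.* Let $\omega$ be a profile with $\|\omega\|\le3L$. Suppose that $z\in\mathbb R^d$ satisfies $|z_i|\ge1/2$ for all $i$, and $|z_i|\ge6L$ for all but at most one $i$. Then $\prod_{i\in S}|z_i|\ge3L$ whenever $|S|\ge2$. Consequently,
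$$P_\omega(z)\Big/\prod_iz_i\ \ge\ 1-\frac{3L-1}{3L}>0.\tag{13}$$

Now let $h\in\mathbb Z^d$ have entries pairwise at least $7L$ apart. By (13), $P_\omega(u+h)$ changes sign between $-h_i-1/2$ and $-h_i+1/2$ for every $i$. This accounts for all its $d$ roots. So the numbers $-h_i$ are exactly the integers nearest to the roots.

Apply this to $w$ and $b$. The polynomial (12) has $d$ real roots, pairwise at least $19L$ apart. By (13) for $w'$, each root is at distance less than $6L$ from some $-b'_i$, and distinct roots require distinct indices. Hence the entries of $b'$ are pairwise at least $7L$ apart. The previous paragraph now applies to $w'$ and $b'$ as well. Thus $b'$ and $b$ have the same entries. ◁

Setting $u=0$ in (12) gives
$$\sum_{S\subseteq[d]}(w_S-w'_S)\,Q^{\sum_{i\notin S}2^i}=0.$$
The exponents are distinct, and the coefficients are integers of absolute value at most $4L<Q$. All coefficients therefore vanish. Hence $w_S(M)=w_S$ for every $S\ne[d]$. ∎
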